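\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=2.32cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{MainTh}{Main Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfe}{\mathbf{e}}
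\newcommand{\bj}{\mathbf{j}}
\newcommand{\ve}{\varepsilon}
\newcommand{\aw}{\langle w\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[The nested Bethe ansatz in polynomial time]
      {The nested Bethe ansatz in polynomial time \\ via quantitative transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rational $\gl_n$ spin chain is solvable in polynomial time for every fixed $n$.
Given the standard tableau which labels an eigenstate of a chain of length $N$, a deterministic algorithm
computes its Baxter $Q$-functions and transfer matrix eigenvalues to $\beta$ binary digits, in time polynomial
in $N$ and $\beta$. This holds for every state, and it covers the homogeneous periodic $SU(n)$ Heisenberg chain.
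The main step is a quantitative transversality theorem: the Wronskian Bethe equations have no branch points
within an inverse polynomial distance of the real inhomogeneities. It also yields a polynomial bound on the
operator norm of the adiabatic gauge potential. The proof uses the transfer matrices of all symmetric powers
at once, as a Green function on a half-plane.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}

\subsection{Summary}
$\ $

This paper establishes the following facts on rational $\gl_n$ spin chains of length $N$, in every rank:
\begin{enumerate}
\item[$\bullet$]
Each of the exponentially many solutions of the nested Bethe ansatz can be computed from its combinatorial label
in time polynomial in $N$ and in the number of digits.

\item[$\bullet$]
The joint spectrum of the transfer matrices stays simple when the inhomogeneities leave the real axis
by an inverse polynomial amount. The bound is uniform as the inhomogeneities collide.

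\item[$\bullet$]
In the same region, the eigenbasis is uniformly well conditioned. As a consequence, the eigenvectors move
with polynomially bounded speed when the inhomogeneities are varied.
\end{enumerate}

\subsection{Overview of the Wronskian Bethe equations}
$\ $

Fix $n\geq 2$. The transfer matrices of the chain $(\BC^n)^{\otimes N}$ with \emph{inhomogeneities}
$\theta_1,\ldots,\theta_N$ and \emph{twist} $Z=\diag(\tau_1,\ldots,\tau_n)$ are the commuting operators
\begin{equation}\label{eq:transfer}
  \sT_a(x)=\tr_{\wedge^a\BC^n}\Big(Z\,L_N(x-\theta_N)\cdots L_1(x-\theta_1)\Big) \,, \qquad
  L(x)=x-\tfrac{\ii}{2}+\ii\sum_{p,q=1}^n e_{pq}\otimes E_{qp} \,.
\end{equation}
Here $0\leq a\leq n$, the matrix units $e_{pq}$ in $L_k$ act on the $k$-th site, and the generators $E_{qp}$ of
$\gl_n$ act on the auxiliary space $\wedge^a\BC^n$. We take $\tau_j=e^{\ii\varphi_j}$ with $\varphi_j\in\BR$,
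and consider two cases:
\begin{enumerate}
\item[$\bullet$]
In the \emph{periodic} case, all $\varphi_j$ vanish. A weight $\lambda$ is a partition with at most $n$ parts,
$\cH_\lambda$ is the space of highest weight vectors of weight $\lambda$, and $\hat\lambda_j=\lambda_j+n-j$.

\item[$\bullet$]
In the \emph{twisted} case, the $\tau_j$ are pairwise distinct. A weight $\lambda$ is any element of
$\BZ_{\geq 0}^n$, $\cH_\lambda$ is the corresponding weight subspace, and $\hat\lambda_j=\lambda_j$.
\end{enumerate}
For the periodic chain with all $\theta_k=0$, the operator $\sT_1(\ii/2)$ is unitary, and
\begin{equation}\label{eq:H}
  \ii\,\frac{d}{dx}\log\sT_1(x)\Big|_{x=\ii/2}=\sum_{k\in\BZ/N\BZ}\mathrm{P}_{k,k+1}
\end{equation}
is the $SU(n)$ Heisenberg Hamiltonian of Bethe and Sutherland~\cite{be,su}, with $\mathrm{P}$ the permutation.

The spectrum of~\eqref{eq:transfer} is encoded by the eigenvalues $Q_1,\ldots,Q_n$ of the Baxter $Q$-operators,
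see~\cite{bflms,fkt}. Let $Q_j$ be monic polynomials of degrees $\hat\lambda_j$. In the periodic case, we also
require that $Q_j$ contains no monomial $x^{\hat\lambda_k}$ with $k\neq j$. We call the functions
$f_j(x)=e^{\varphi_jx}Q_j(x)$ a \emph{normalized basis of type $\lambda$}. For $|\lambda|=N$, the
\textbf{Wronskian Bethe equations} on their $N$ free coefficients read:
\begin{equation}\label{eq:WBE}
  \det\Big\Vert f_j\big(x+\ii(\tfrac{n+1}{2}-k)\big)\Big\Vert_{1\leq j,k\leq n}
  =\mathrm{const}\cdot e^{(\varphi_1+\cdots+\varphi_n)x}\,W(x) \,, \qquad W(x)=\prod_{k=1}^N(x-\theta_k) \,.
\end{equation}
They are the form of the nested Bethe equations which remains valid for singular solutions.
We shall use the completeness theorem of Mukhin, Tarasov and Varchenko, rewritten in our variables.

\begin{Thm}[{\cite[\S\S5--6]{mtv}}]\label{thm:MTV}
Assume that $\theta_k-\theta_l\neq\ii$ for all $k,l$. The algebra generated by the $\sT_a(x)$ on $\cH_\lambda$
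is isomorphic to the algebra of functions on the scheme of solutions of~\eqref{eq:WBE}, and $\cH_\lambda$ is its
regular representation. Under this isomorphism, $\sT_a(x)$ corresponds to the coefficient $T_a(x)$ in
\begin{equation}\label{eq:Baxter}
  \sum_{a=0}^n(-1)^a\,T_a(x)\,f_j\big(x+\ii(\tfrac n2-a)\big)=0 \quad (1\leq j\leq n)\,,
  \qquad T_0(x)=W(x-\tfrac{\ii}{2}) \,.
\end{equation}
\end{Thm}

\subsection{Solving the equations}
$\ $

Theorem~\ref{thm:MTV} replaces an eigenvalue problem of exponential size by $N$ equations in $N$ unknowns.
It leaves open whether the new problem is any easier, since the system has exponential degree.
For real Bethe roots in rank one, there is the classical analysis of Yang and Yang~\cite{yy}.
General states have complex roots, and these need not follow the string hypothesis~\cite{eks}.
Complete lists of solutions for short chains were obtained by homotopy continuation~\cite{hns} and
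from $Q$-systems~\cite{mv}.

The closest earlier work is that of Chernyak, Leurent and Volin~\cite[\S7.2]{clv}. They label the solutions by
standard tableaux at widely separated inhomogeneities, and follow a chosen solution numerically to the homogeneous
point. This continuation is unambiguous, because for real $\theta_k$ the solutions are real and distinct,
see also~\cite{mtv2}. However, its cost depends on how near the complex branch points come to the path,
and we know of no earlier polynomial bound on it.

We use a variant of their labelling, which is also close to~\cite{eg}. A \textbf{label} is a word
$\bj=(j_1,\ldots,j_N)$ in the letters $1,\ldots,n$. In the periodic case, it must be a lattice word, that is,
placing each $k$ in row $j_k$ must give a standard Young tableau. There are $\dim\cH_\lambda$ labels of content
$\lambda$. The solution with label $\bj$ is obtained by bringing the sites in from $+\infty$ one at a time, so that
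the $k$-th site raises the degree of $Q_{j_k}$. Every solution arises exactly once, see Proposition~\ref{prop:labels}.

Let $\Theta\geq 1$ be a bound for all $|\theta_k|$. Set $\gamma=1$ in the periodic case, and
$\gamma=\min\{1,|\tau_j-\tau_k|:j\neq k\}$ in the twisted case.

\begin{MainTh}\label{mthm 1}
For each $n\geq2$ there is a deterministic algorithm with the following property. Given $\theta_k\in\BQ$,
a twist as above with $\tau_j\in\BQ(\ii)$, a label $\bj$ and an integer $\beta\geq1$, it computes all coefficients
of the polynomials $Q_j$ and $T_a$ for the state $\bj$ to within $2^{-\beta}$. The number of bit operations is
polynomial in $N$, $\beta$, $\Theta$, $\gamma^{-1}$ and the length of the input.
\end{MainTh}

In particular, every energy level of the Hamiltonian~\eqref{eq:H} is computable from its tableau in time polynomial
in $N$ and $\beta$. Applied to the Robinson--Schensted recording tableau of a uniformly random word, the algorithm
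samples from the density of states of~\eqref{eq:H}.

\subsection{Absence of branch points}
$\ $

Throughout the paper, $\pp$ stands for a quantity of the form
\begin{equation}\label{eq:p}
  \pp=C\big((N+2)\,\Theta/\gamma\big)^{C} \,,
\end{equation}
where $C$ depends only on $n$ and may change from one occurrence to the next. Consider the region
\begin{equation}\label{eq:tube}
  \cT=\Big\{\theta\in\BC^N \,\Big|\, |\re\theta_k|\leq\Theta \,,\ |\im\theta_k|\leq 1/\pp
  \ \ \forall\, k\Big\} \,.
\end{equation}

\begin{MainTh}\label{mthm 2}
If $C$ is large enough, then~\eqref{eq:WBE} has $\dim\cH_\lambda$ distinct solutions for every $\theta\in\cT$.
Hence, the joint spectrum of the transfer matrices on $\cH_\lambda$ is simple and depends holomorphically on
$\theta\in\cT$.
\end{MainTh}

Hermiticity alone would allow avoided crossings of exponentially small width. Main Theorem~\ref{mthm 2} excludes
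them for the joint spectrum. We deduce it from the more precise Theorem~\ref{thm:KEY}, which is also the basis
of the algorithm.

\subsection{Eigenvectors}
$\ $

Let $\Pi_\bj(\theta)\in\mathrm{End}(\cH_\lambda)$ be the spectral projections. For real $\theta$, the motion of the
eigenvectors is generated by the \emph{adiabatic gauge potential}
$\mathcal{A}_k=\sum_\bj(\partial_{\theta_k}\Pi_\bj)\Pi_\bj$. It was observed numerically in~\cite{pccps} that
a regularized and state-averaged norm of such generators grows exponentially with $N$ in chaotic chains,
but only polynomially along integrable deformations. For the deformations by inhomogeneities, we prove a polynomial
bound in operator norm and without regularization.

\begin{MainTh}\label{mthm 3}
If $C$ is large enough, then for all $\theta\in\cT$ and $c_\bj\in\BC$ we have
\begin{equation}\label{eq:unconditional}
  \Big\Vert\sum_\bj c_\bj\,\Pi_\bj(\theta)\Big\Vert\leq 2\max_\bj|c_\bj| \,.
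\end{equation}
Moreover, $\Vert\mathcal{A}_k\Vert\leq\pp$ for all $k$ and all real $\theta\in\cT$.
\end{MainTh}

\subsection{Transfer matrices as a Green function}
$\ $

Our starting point is the BGG-type formula of Frassek, Karpov and Tsymbaliuk~\cite[\S8.2]{fkt}, which writes
the transfer matrix of $\mathrm{Sym}^m\BC^n$ as a sum of $n$ products of two $Q$-operators. Its eigenvalues
$K_m(w)$ form the Green function of the Baxter equation~\eqref{eq:Baxter}. We study the $m$-th equation on the line
$\im w=-m/2$, where the arguments $w$ and $w+\ii m$ are complex conjugate. Applying the Baxter operator of one
solution to the Green function of another, in both orders, gives two sequences $u$ and $u'$. We show that they are
orthogonal, while $u+u'$ is quadratically small with a polynomial constant. This forces two nearby solutions of the
same equations to coincide.

Three earlier ideas enter the argument. The orthogonality relation is a half-plane relative of the relations used in
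functional separation of variables~\cite{cgl,glrv}. The use of a positive pairing to prove transversality goes back
to the work of Faltings on real projective structures~\cite{fa}; see~\cite{dw} for the discreteness of real opers in
higher rank. Finally, Proposition~\ref{prop:termwise} adapts the idea behind H\"ormander's inequality for operators
with constant coefficients~\cite{ho}. The main difficulty is the quadratic estimate, because on a homogeneous chain
the individual factors are exponentially large or small. We control them by subharmonic weights.

\subsection{Outline of the paper}
$\ $

Section~\ref{sec:Green} introduces the Green function. In Section~\ref{sec:termwise}, we bound each term of the
Baxter equation separately. Section~\ref{sec:compare} contains the orthogonality relation and the quadratic estimate.
They are combined in Section~\ref{sec:transversality}, where Main Theorem~\ref{mthm 2} is proved.
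Main Theorems~\ref{mthm 1} and~\ref{mthm 3} are derived in Section~\ref{sec:algorithm}, which can be read directly
after Subsections~\ref{ssec:inverse} and~\ref{ssec:labels}. Section~\ref{sec:further} lists the questions
that remain open.


\section{The Baxter operator and its Green function}\label{sec:Green}

In this section, we set up the notation and collect the algebraic identities and elementary estimates used later.
Multiplying $Z$ by a phase $\zeta$ multiplies $\sT_a$ by $\zeta^a$ and does not change the solutions $Q_j$.
We therefore assume that $\varphi_1+\cdots+\varphi_n=0$. For a function $F$, we write
\begin{equation*}
  F^\pm(x)=F(x\pm\tfrac{\ii}{2}) \,, \qquad \bar F(x)=\overline{F(\bar x)} \,.
\end{equation*}

\subsection{Determinants}
$\ $

Let $\bff=(f_1,\ldots,f_n)$ with $f_j\in e^{\varphi_jx}\BC[x]$, and suppose that
$\omega=f_1\wedge\cdots\wedge f_n$ is nonzero. Then $\omega$ is a multiple of the wedge product of a unique
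normalized basis, whose type we call the \emph{type} of $\omega$. Set
\begin{equation*}
  [y_1,\ldots,y_n]=\ii^{n(n-1)/2}\det\Vert f_j(y_k)\Vert \,, \qquad x_a=x+\ii(\tfrac n2-a) \,,
\end{equation*}
and define the following polynomials, all linear in $\omega$:
\begin{equation}\label{eq:WTK}
\begin{split}
  & W(x)=[x_0-\tfrac{\ii}{2},\ldots,x_{n-1}-\tfrac{\ii}{2}] \,, \qquad
    T_a(x)=[x_0,\ldots,\widehat{x_a},\ldots,x_n] \,, \\
  & K_m(w)=[w_0+\ii m,w_1,\ldots,w_{n-1}] \,, \qquad m\in\BZ \,.
\end{split}
\end{equation}
We also write $W=\Wr(\omega)$. The \emph{Baxter operator} $(\cD g)(x)=\sum_a(-1)^aT_a(x)g(x_a)$ is, up to a phase,
the discrete Wronskian of $g,f_1,\ldots,f_n$. Hence it annihilates each $f_j$. Directly from~\eqref{eq:WTK}, we get:
\begin{equation}\label{eq:special}
\begin{split}
  & T_0=W^- \,, \qquad T_n=K_0=W^+ \,, \qquad K_1(w)=T_1(w+\ii) \,, \\
  & K_{-n}=(-1)^{n-1}W^- \,, \qquad K_m=0 \quad \mathrm{for} \quad -n<m<0 \,.
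\end{split}
\end{equation}

Let us recall the leading term of a discrete Wronskian. Take functions $e^{\alpha_jx}(x^{e_j}+\cdots)$ with
$\alpha_j\in\{\varphi_1,\ldots,\varphi_n\}$. The polynomial part of their Wronskian with step $\ii$ has degree at most
$\sum_je_j-\#\{j<k:\alpha_j=\alpha_k\}$, and its coefficient in this degree has modulus
\begin{equation}\label{eq:leading}
  \prod_{j<k}^{\alpha_j=\alpha_k}|e_j-e_k|\ \prod_{j<k}^{\alpha_j\neq\alpha_k}|e^{\ii\alpha_j}-e^{\ii\alpha_k}| \,.
\end{equation}
Indeed, Taylor expansion of the polynomial factors reduces this coefficient to a confluent Vandermonde determinant.
The degree bound holds for arbitrary shifts of the argument. Thus, if $\omega$ has type $\lambda$, then
$\deg W=|\lambda|$, while $T_a$ and $K_m$ have degree at most $|\lambda|$.

Set $\nu=n$ in the periodic case and $\nu=1$ in the twisted case, and let $c_W$ be the leading coefficient of $W$.
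Then~\eqref{eq:leading} gives:
\begin{equation}\label{eq:indicial}
  \cD\big(e^{\varphi_jx}x^e\big)=e^{\varphi_jx}\big(c_{j,e}\,x^{|\lambda|+e-\nu}+\cdots\big) \,, \qquad
  |c_{j,e}|=|c_W|\prod_{k:\,\tau_k=\tau_j}|e-\hat\lambda_k|\prod_{k:\,\tau_k\neq\tau_j}|\tau_j-\tau_k| \,.
\end{equation}
In particular, every element of $e^{\varphi_jx}\BC[x]$ annihilated by $\cD$ lies in the span of the $f_k$.

Let $\bff^*(w)$ be the vector of cofactors, defined by $\bff^*(w)\cdot\bff(y)=[y,w_1,\ldots,w_{n-1}]$. The expansion
$K_m(w)=\bff^*(w)\cdot\bff(w_0+\ii m)$ is, up to normalization, the formula of~\cite{fkt} mentioned
in the Introduction.

\begin{Lem}\label{lem:degrees}
Let $\omega$ and $\tilde\omega$ have Wronskians $W$ and $\tilde W$ of degrees $N$ and $\tilde N$. Then both
\begin{equation*}
  K_m(w) \qquad \mathrm{and} \qquad \sum_{a=0}^n(-1)^a\,\tilde T_a(w+\ii m)\,K_{m-a}(w)
\end{equation*}
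have the form $\sum_j\tau_j^m\,q_j(w+\ii m)\,q^*_j(w)$ with polynomials $q_j,q^*_j$. The sum $\deg q_j+\deg q_j^*$
is at most $N+n-1$ in the first case, and at most $N+\tilde N-1$ in the second case. In the second case, the
coefficient of the term of total degree $N+\tilde N-1$ in $q_jq_j^*$ has modulus at most
$|c_Wc_{\tilde W}|\,(N+\tilde N+n+2)^n\gamma^{-n}$.
\end{Lem}

\begin{proof}
Rescale $\omega$ so that the $f_j$ form a normalized basis of type $\lambda$. By~\eqref{eq:leading}, the polynomial
$e^{\varphi_jw}f_j^*(w)$ has degree $N-\hat\lambda_j+\nu-1$ and leading coefficient of modulus at most
$|c_W|\gamma^{-n}$. The second expression equals $\sum_j(\tilde\cD f_j)(w+\ii m)f^*_j(w)$, so it remains to
apply~\eqref{eq:indicial} to $\tilde\cD$.
\end{proof}

\subsection{The Green function}
$\ $

A tuple of polynomials $A=(A_0,\ldots,A_n)$ acts on sequences of functions $\phi=(\phi_m)_{m\in\BZ}$ via:
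\begin{equation*}
  (A\phi)_m(w)=\sum_{a=0}^n(-1)^aA_a(w+\ii m)\,\phi_{m-a}(w) \,.
\end{equation*}
This action commutes with multiplication by functions of $w$. We identify $\cD$ with $(T_0,\ldots,T_n)$, and set
\begin{equation}\label{eq:G}
  \Lambda=W^+W^- \,, \qquad G_m=K_m/\Lambda \quad (m\geq0) \,, \qquad G_m=0 \quad (m<0) \,.
\end{equation}
The equality $\cD\bff=0$ and~\eqref{eq:special} imply
\begin{equation}\label{eq:DG}
  (\cD G)_m=\delta_{m,0} \,.
\end{equation}
The next lemma expands $\bff(y)$ in the vectors $\bfe_c(w)=\bff(w-\tfrac{\ii n}{2}+\ii c)$.

\begin{Lem}\label{lem:expansion}
For $1\leq d\leq n$, we have:
\begin{equation}\label{eq:expansion}
  \bff(y)=\sum_{(j,c)}\pm\,\big(\bff^*(w+\ii j)\cdot\bff(y)\big)\,
  \frac{T_{n-c+j}(w+\ii j)}{\Lambda(w+\ii j)}\ \bfe_c(w) \,,
\end{equation}
where the sum is over the integers with $0\leq j\leq c<d$, or with $j<0$ and $d\leq c\leq n+j$.
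\end{Lem}

\begin{proof}
Take $w$ generic. Let $M_{jc}=(-1)^{n-c+j}T_{n-c+j}(w+\ii j)$ for $0\leq c-j\leq n$, and $M_{jc}=0$ otherwise.
Then $\sum_cM_{jc}\bfe_c=0$. Put $\mathbf{g}_j=\bff^*(w+\ii j)/\Lambda(w+\ii j)$, and let
$R_{cj}=\mathbf{g}_j\cdot\bfe_c$ for $c>j$ and $R_{cj}=0$ otherwise. As $R_{cj}=G_{c-j-n}(w+\ii j)$, the
equality~\eqref{eq:DG} says that $MR=1$. Both matrices are triangular up to a shift of the index, hence also $RM=1$.
The entries $(c',c)$ of this equality with $c'>c$ show that $\sum_jM_{jc}\mathbf{g}_j$ annihilates all these
$\bfe_{c'}$, and so it vanishes. Therefore, the endomorphism
\begin{equation*}
  \sum_{j<0,\ c\geq d}M_{jc}\,\bfe_c\otimes\mathbf{g}_j\ -\sum_{j\geq0,\ c<d}M_{jc}\,\bfe_c\otimes\mathbf{g}_j
\end{equation*}
does not depend on $d$. For $d=0$, the second sum is empty. The first one sends $\bfe_{c'}$ with $0\leq c'<n$ to
$\sum_c(RM)_{c'c}\,\bfe_c=\bfe_{c'}$, because $R_{c'j}=0$ for $j\geq0$. Thus the endomorphism is the identity.
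\end{proof}

\subsection{Real solutions and elementary estimates}\label{ssec:conventions}
$\ $

From now until the end of Subsection~\ref{ssec:inverse}, we assume that \textbf{$\bff$ is real on $\BR$ and $W$ is
monic of degree $N\geq0$, with all its zeros in $[-\Theta,\Theta]$}. Then
$\overline{[y_1,\ldots,y_n]}=[\bar y_n,\ldots,\bar y_1]$, which implies:
\begin{equation}\label{eq:reality}
  \bar\Lambda=\Lambda \,, \qquad \bar T_a=T_{n-a} \,, \qquad
  \bff^*(w+\ii m)\cdot\bfe_c(w)=(-1)^{n-1}\bar K_{m-c}(w+\ii m) \,.
\end{equation}
We shall use the notation
\begin{equation*}
  \ell_m=\{\im w=-\tfrac m2\} \,, \qquad \aw=|1+\ii w| \,, \qquad
  \varrho=\frac{1}{8(2N+n+5)} \,, \qquad \eta=\frac{\varrho}{2N+4} \,.
\end{equation*}
On $\ell_m$ we have $w+\ii m=\bar w$ and $\aw\geq1+m/2$. The zeros of $W^\pm$ lie on $\ell_{\pm1}$.
We write $F\lesssim F'$ for $F\leq\pp F'$, see~\eqref{eq:p}. Such bounds are thus uniform in $m$, $w$ and
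the solution.

\begin{Lem}\label{lem:rational}
Let $R$ be a rational function with at most $d\geq1$ poles, all at distance at least $\frac12$ from a horizontal line
$\ell$. At distance at most $1/(4d)$ from $\ell$, we have
$|R|\leq3\sup_\ell|R|\leq C\sqrt d\,\Vert R\Vert_{L^2(\ell)}$.
\end{Lem}

\begin{proof}
We may assume that $R$ is bounded on $\ell$. Cancel the poles on one side of $\ell$ by a Blaschke product, which has
modulus at least $\frac13$ in the given strip, and apply the maximum principle. This gives the first inequality.
By Cauchy's estimate, $|R'|\leq12d\sup_\ell|R|$ on $\ell$, which gives the second one.
\end{proof}

The next lemma removes polynomial losses at infinity.

\begin{Lem}\label{lem:infinity}
Suppose that $\Lambda(w)F_m(w)=\sum_\tau\tau^mP_\tau(w,\bar w)$ for $m\geq1$ and $w\in\ell_m$. Here, $\tau$ runs over
the distinct $\tau_j$, and the $P_\tau$ are polynomials of total degree at most $2N$. Suppose also that
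$|F_m|\leq B\aw^s$ on $\ell_m$ for all $m\geq2$, where the integer $s\geq1$ depends only on $n$.

\noindent
(a) We have $|F_m|\lesssim B$ on $\ell_m$ for all $m\geq2$.

\noindent
(b) If the parts of degree $2N$ of the $P_\tau$ are bounded by $B'|w|^{2N}$, then $|F_m|\lesssim B'+B/|w|$ for all
$m\geq1$ and all $w\in\ell_m$ with $|w|\geq\pp$.
\end{Lem}

\begin{proof}
Let $D=2N+s$ and $L=C\Theta\gamma^{-n}D^3$ with a large $C$. Let $S$ be the maximum of $|P_\tau|/(L+|w|)^D$ over
all $\tau$ and $\im w\leq0$. It is attained at some point $z$, and we put $V=(L+|z|)^D$. On the vertical segment of
length $(L+|z|)/D$ going down from $z$, we have $|P_\tau|\leq eSV$. By Markov's inequality, the derivatives of the
$P_\tau$ along it are at most $2eD^3SV/L$. The segment meets $n$ consecutive lines $\ell_m$, $m\geq2$, within
distance $n+1$ of $z$. For these $m$, we get
\begin{equation*}
  \Big|\sum_\tau\tau^mP_\tau(z,\bar z)\Big|\leq C'\big(B+D^3S/L\big)V \,,
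\end{equation*}
where $C'$ does not depend on $L$. Inverting a Vandermonde matrix yields $S\leq C''\gamma^{-n}(B+D^3S/L)$.
By the choice of $L$, this implies $S\lesssim B$.

Now fix $\zeta$ with $|\zeta|=1$ and $\im\zeta\leq0$. The polynomial $q(t)=t^{2N}P_\tau(\zeta/t,\bar\zeta/t)$
satisfies $|q(t)|\leq eSt^{-s}$ for $0<t\leq t_0=1/(LD)$. By Markov's inequality, its maximum on $[0,t_0]$ is at most
twice its maximum on $[t_0/(4D^2),t_0]$. Hence $|q|\lesssim B$ and $|q'|\lesssim B$ on $[0,t_0]$.
Since $|\Lambda(w)|\geq|w|^{2N}/e$ for $|w|\geq LD$, both claims follow in this range.
For $|w|\leq LD$, part~(a) is immediate from the hypothesis.
\end{proof}


\section{Termwise bounds}\label{sec:termwise}

In this section, we show that a bound on the alternating sum $AG$ controls each of its summands.
Call $A=(A_0,\ldots,A_n)$ \emph{admissible} if all $A_a$ have degree at most $N+1$ and $W^-$ divides $A_0$.
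For an integer $2\leq s\leq n+5$, set
\begin{equation*}
  \Vert\phi\Vert_s^2=\sum_{m\geq0}\int_{\ell_m}|\phi_m(w)|^2\,\aw^{-2s}\,dw \,.
\end{equation*}

\begin{Prop}\label{prop:termwise}
Let $A$ be admissible. For $0\leq a\leq n$ and $m\geq0$, the function
$h^a_m(w)=A_a(w+\ii m)\,G_{m-a}(w)\,(1+\ii w)^{-s}$ satisfies
\begin{equation*}
  \Vert h^a_m\Vert_{L^2(\ell_m)}\leq C(1+m)^n\,\Vert AG\Vert_s \,.
\end{equation*}
\end{Prop}

\begin{proof}
Put $\phi=(1+\ii w)^{-s}G$ and $\hat h^b_k(w)=\bar A_b(w-\ii b)\,\phi_{k+b}(w-\ii b)$, so that $\hat h^b_k=0$
for $k<-n$. We claim that
\begin{equation}\label{eq:normality}
  \int_{\ell_m}h^a_m\,\overline{h^b_m}\,dw=\int_{\ell_k}\hat h^b_k\,\overline{\hat h^a_k}\,dw \,,
  \qquad k=m-a-b \,.
\end{equation}
Both sides vanish unless $m\geq\max(a,b)$. They are the integrals of the same rational function
\begin{equation*}
  A_a(w+\ii m)\,\bar A_b(w)\,\phi_{m-a}(w)\,\bar\phi_{m-b}(w+\ii m)=O(|w|^{-2})
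\end{equation*}
over $\ell_m$ and over $\ell_{m-a+b}$, respectively. By symmetry, we may assume $a>b$. In the closed lower half-plane,
$\phi_0$ has no poles, while $\phi_p$ with $p\geq1$ has only the denominator $W^+$. Between the two contours,
$w$ stays between $\ell_{(m-a)+b}$ and $\ell_{(m-a)+a}$, and $\overline{w+\ii m}$ stays between $\ell_{(m-b)+b}$ and
$\ell_{(m-b)+a}$. So a pole can be met only if $b=0$ and one of the numbers $m-a$, $m$ equals $1$.
The relevant denominator is then $W^+(w)$, which divides $\bar A_0(w)$. This proves~\eqref{eq:normality}.

By Lemma~\ref{lem:degrees}, the norms of $h^a_m$ grow at most polynomially in $m$. For $0<q<1$ and $t>0$,
the identity~\eqref{eq:normality} gives
\begin{equation*}
  F(q,t):=\sum_{m\geq0}q^m\Big\Vert\sum_a(-t)^ah^a_m\Big\Vert^2_{L^2(\ell_m)}
  =\sum_{k\geq-n}q^k\Big\Vert\sum_a(-qt)^a\hat h^a_k\Big\Vert^2_{L^2(\ell_k)} \,.
\end{equation*}
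If $1\leq t<1/q$, then $q^k\leq t^n(qt)^k$ for $k\geq-n$, and therefore
$F(q,t)\leq t^nF(qt,1)\leq t^n\Vert AG\Vert_s^2$.
Now fix $m$ and take $q=e^{-1/(m+1)}$. The vector-valued polynomial $\sum_a(-t)^ah^a_m$ has degree at most $n$, and
its norm is at most $C\Vert AG\Vert_s$ for $1\leq t\leq1+\frac{1}{2m+2}$. Lagrange interpolation on this interval
bounds its coefficients as stated.
\end{proof}

\begin{Cor}\label{cor:termwise}
Let $A$ be admissible, $m\geq0$ and $\dist(w,\ell_m)\leq2\varrho$. Then
\begin{equation*}
  |A_a(w+\ii m)\,G_{m-a}(w)|+|\bar A_a(w)\,G_{m-a}(w)|\lesssim(1+m)^n\aw^s\,\Vert AG\Vert_s \,.
\end{equation*}
\end{Cor}

\begin{proof}
The two functions have the same modulus on $\ell_m$, and have no poles at distance less than $\frac12$ from it.
For $m=1$, this uses $G_0=1/W^-$ and the divisibility of $A_0$. Multiply them by $(1+\ii w)^{-s}$ and apply
Lemma~\ref{lem:rational}.
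\end{proof}

For $A=\cD$, we shall always take $s=2$. In this case, $\Vert\cD G\Vert_2$ is an absolute constant by~\eqref{eq:DG}.


\section{Comparison of two solutions}\label{sec:compare}

In this section, we compare $\omega$ with a second vector $\omega'=f_1'\wedge\cdots\wedge f_n'\neq0$, which need not
be real. The objects attached to $\omega'$ carry a prime. We only assume that $\deg W'\leq N+1$.

\subsection{The distances}
$\ $

For a polynomial $q$ of degree at most $N+1$, set
\begin{equation}\label{eq:W-norm}
  \Vert q\Vert_W=\sup\left\{\frac{|q(x)|}{(1+|x|)\,|W(x)|}\ \middle|\ \dist(x,[-\Theta,\Theta])\geq\eta\right\} \,.
\end{equation}
We measure the distance between the two equations by $\ve$, and that between their solutions by $X$:
\begin{equation}\label{eq:eps-X}
  \ve=\Vert W'-W\Vert_W \,, \qquad X=\Vert\Delta G\Vert_{n+5} \,, \qquad
  \Delta=(0,T_1'-T_1,\ldots,T_n'-T_n) \,.
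\end{equation}
The tuple $\Delta$ is admissible. By Lemma~\ref{lem:degrees}, $X$ is finite. By Proposition~\ref{prop:termwise},
it is a norm on the space of such tuples. Let $r=W'/W$, and define for $m\geq1$:
\begin{equation}\label{eq:uv}
  u_m=(\cD'G)_m \,, \qquad u'_m=(\cD K')_m/\Lambda \,, \qquad v_m=(\Delta G)_m \,.
\end{equation}
From~\eqref{eq:special} and~\eqref{eq:DG}, we find:
\begin{equation}\label{eq:u-identities}
  u_1'=-u_1 \,, \qquad u_m-v_m=\big(r^-(w+\ii m)-1\big)\,T_0(w+\ii m)\,G_m(w) \,.
\end{equation}
Hence, Corollary~\ref{cor:termwise} gives
\begin{equation}\label{eq:first-bounds}
  |v_m|\lesssim X(1+m)^n\aw^{n+5} \,, \qquad |u_m-v_m|\lesssim\ve(1+m)^n\aw^3 \,.
\end{equation}
For $m\geq2$, these bounds hold on $\ell_m$. For $m=1$, they hold on $\ell_1\pm\ii\eta$ and on the part of $\ell_1$
with $|w|\geq\Theta+2$.

By Lemma~\ref{lem:degrees}, both $u$ and $u'$ have the form required in Lemma~\ref{lem:infinity}. The parts of degree
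$2N$ vanish unless $\deg W'=N+1$, in which case $|c_{W'}|\leq\ve$. We conclude that on $\ell_m$:
\begin{equation}\label{eq:u-bounds}
  |u_m|\lesssim X+\ve \quad (m\geq2) \,, \qquad\quad
  |u_m|\lesssim\ve+\frac{X+\ve}{|w|} \quad (m\geq1,\ |w|\geq\pp) \,.
\end{equation}
For $u'$, the degree bound shows for the moment only that the following number is finite:
\begin{equation}\label{eq:Y}
  Y=X+\ve+\sup_{m\geq2}\,\sup_{\ell_m}|u'_m| \,.
\end{equation}

\subsection{Orthogonality}
$\ $

Let $\psi_m=K'_m-r^+K_m$ for $m\geq0$, and $\psi_m=0$ for $m<0$. Then $\psi_0=0$, and for $m\geq1$ we have:
\begin{equation}\label{eq:Dpsi}
  (\cD\psi)_m=\Lambda\,u'_m \,, \qquad (\cD'\psi)_m=-r^+\Lambda\,u_m \,.
\end{equation}
By~\eqref{eq:DG}, the first recursion is solved by $\psi_p=\sum_{l\geq1}\Lambda(w)u'_l(w)G_{p-l}(w+\ii l)$. Define
\begin{equation*}
  \Phi_m(w)=\sum_{l=1}^m u'_l(w)\,\frac{\Lambda(w)}{\Lambda(w+\ii l)}\ \bff^*(w+\ii l) \,, \qquad
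  \Phi^c_m=\Phi_m\cdot\bfe_c \quad (0\leq c\leq n) \,.
\end{equation*}
The vanishing in~\eqref{eq:special} shows that $\Phi_m$ encodes the Cauchy data of $\psi$:
\begin{equation}\label{eq:Cauchy}
  \Phi_m(w)\cdot\bff(w_0+\ii p)=\psi_p(w) \qquad \mathrm{for} \quad m-n<p\leq m \,.
\end{equation}
The determinant of this linear system is $W^+(w+\ii m)$, up to a phase. By Cramer's rule, \emph{the rational function
$\Phi^c_m$ has poles only on $\ell_1$ and $\ell_{2m+1}$}. For the same reason, it is bounded by a polynomial in
$|w|$, independent of $m\geq1$, on the strip
\begin{equation*}
  \max\big(\tfrac12+\eta,\tfrac m2-\eta\big)\leq-\im w\leq\tfrac{m+1}{2}+\eta \,.
\end{equation*}
We will not need to estimate this polynomial. Finally,~\eqref{eq:reality} gives the jumps:
\begin{equation}\label{eq:jump}
  \Phi^c_m-\Phi^c_{m-1}=(-1)^{n-1}\,u'_m(w)\,\frac{\Lambda(w)}{\Lambda(w+\ii m)}\ \bar K_{m-c}(w+\ii m) \,.
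\end{equation}
In particular, $\Phi^c_m=0$ for $m<\max(c,1)$.

Let $\ell'_1=\ell_1-\ii\eta$, and $\ell'_m=\ell_m$ for $m\geq2$. For a parameter $M\geq1$, set
\begin{equation}\label{eq:sigma}
  \sigma(w)=(1+\ii w)^{-1/2}\,(1+\ii w/M)^{-n-9} \,.
\end{equation}

\begin{Prop}\label{prop:orthogonality}
We have
$\ \displaystyle\sum_{m\geq1}\int_{\ell'_m}u'_m(w)\,\bar u_m(w+\ii m)\,\sigma(w)\,dw=0$.
\end{Prop}

\begin{proof}
Let $\Xi_m=\Lambda^{-1}\sum_{c=0}^n(-1)^c\,\bar T'_c\,\Phi^c_m$. It has no poles between $\ell'_m$ and $\ell'_{m+1}$,
and $\Xi_0=0$. By~\eqref{eq:jump},
\begin{equation*}
  \Xi_m-\Xi_{m-1}=(-1)^{n-1}\,u'_m(w)\,\bar u_m(w+\ii m) \,.
\end{equation*}
Multiply $\sigma$ by the damping factor $\chi_\kappa=\exp(-\kappa\sqrt{1+\ii w})$, where $\kappa>0$. By Cauchy's
theorem, the sum of the first $L$ integrals then telescopes to $\pm\int_{\ell'_L}\Xi_L\,\sigma\chi_\kappa\,dw$.
This tends to zero as $L\to\infty$. Now let $\kappa\to0$. Dominated convergence applies, since the functions
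$u'_m(w)\bar u_m(w+\ii m)$ are uniformly bounded on the contours.
\end{proof}

\subsection{Subharmonic weights}
$\ $

For $0\leq a\leq n$, an \textbf{$a$-weight} is a subharmonic function $g$ on $\{\im y<2\eta\}$, bounded above by
a multiple of $\log(2+|y|)$, such that
\begin{equation}\label{eq:weight}
  g(y)+\log\big|K_m(y'-\tfrac{\ii a}{2})\big|\leq0 \qquad \mathrm{whenever} \quad
  m\geq0 \,,\ \dist(y,\ell_m)\leq\eta \,,\ |y'-y|\leq2\eta \,.
\end{equation}
The coefficients of admissible tuples provide such weights. To avoid the poles on $\ell_1$, we set
$\Lambda_1(w)=W^-(w)\,W^+(w-\ii\varrho)$, and $\Lambda_a=\Lambda$ for $a\neq1$. Note that
$|\Lambda_1|\leq2|\Lambda|$ for $\im w\leq-1$.

\begin{Lem}\label{lem:weights}
Let $A$ be admissible with $A_a\neq0$ and $\Vert AG\Vert_s<\infty$. There is an $a$-weight $g$ such that
\begin{equation*}
  \big|\bar A_a(w)/\Lambda_a(w)\big|\lesssim\Vert AG\Vert_s\,\aw^{n+s}\,e^{g(w+\ii a/2)}
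  \qquad \mathrm{for} \quad \im w\leq-\tfrac a2 \,.
\end{equation*}
\end{Lem}

\begin{proof}
The function $\bar A_a/\Lambda_a$ has no poles for $\im w\leq2\eta-a/2$, and $\log\langle y\rangle$ is harmonic.
We may thus take
$g(y)=\log|(\bar A_a/\Lambda_a)(y-\ii a/2)|-(n+s)\log\langle y\rangle-\log(\pp\Vert AG\Vert_s)$, provided that
\begin{equation}\label{eq:two-point}
  \big|\bar A_a(w)\,K_m(w')/\Lambda_a(w)\big|\lesssim\Vert AG\Vert_s\,\aw^{n+s} \qquad \mathrm{for} \quad
  \dist(w,\ell_{m+a})\leq\eta \,,\ |w'-w|\leq2\eta \,.
\end{equation}
For any $z\in\BC$, we have $|w'-z|\leq(1+2\eta/\varrho)\max(|w-z|,\varrho)$. By Jensen's formula, any two polynomials
with $\deg q_2\leq N$ therefore satisfy
\begin{equation*}
  |q_1(w)\,q_2(w')|\leq e\max_{|\zeta-w|=\varrho}|q_1(\zeta)\,q_2(\zeta)| \,.
\end{equation*}
If $m+a\neq1$, then $|\Lambda|$ varies by a bounded factor on the disc $|\zeta-w|\leq\varrho$. Taking $q_1=\bar A_a$
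and $q_2=K_m$, we deduce~\eqref{eq:two-point} from Corollary~\ref{cor:termwise}. For $(a,m)=(0,1)$, we argue in the
same way with $q_1=\bar A_0/W^+$ and with $W^-$ in place of $\Lambda$. For $(a,m)=(1,0)$, the left-hand side
of~\eqref{eq:two-point} is the product of $|\bar A_1(w)G_0(w)|$ and
$|W^+(w')/W^+(w-\ii\varrho)|\leq(1+\frac{2\eta}{\varrho-\eta})^N\leq e$.
\end{proof}

The next lemma interpolates between two weights. It is the step needed in higher rank.

\begin{Lem}\label{lem:interpolation}
Let $g_b$ be a $b$-weight and $g_d$ be a $d$-weight, with $b\neq d$. Let $a,c$ be integers between $b$ and $d$
with $a+c=b+d$. Then there are an $a$-weight $g_a$ and a $c$-weight $g_c$ such that
\begin{equation*}
  g_d(y)+g_b\big(y+\tfrac{\ii(c-a)}{2}\big)\leq
  g_a\big(y+\tfrac{\ii(d-a)}{2}\big)+g_c\big(y+\tfrac{\ii(c-d)}{2}\big)
\end{equation*}
whenever the two points in the right-hand side lie in the closed lower half-plane.
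\end{Lem}

\begin{proof}
Let $h=|d-b|$. For $0\leq p\leq h$, let $\pi_p$ be the harmonic measure of the side $\BR$ of the strip
$0<\im y<h/2$, seen from the point $\ii p/2$. Thus $\pi_0=\delta_0$ and $\pi_h=0$. A function $g$ which is subharmonic
near a closed horizontal strip of width $h/2$, with at most logarithmic growth, satisfies
\begin{equation}\label{eq:Poisson}
  g(y)\leq(\pi_p*g)\big(y\mp\tfrac{\ii p}{2}\big)+(\pi_{h-p}*g)\big(y\pm\tfrac{\ii(h-p)}{2}\big) \,.
\end{equation}
Here, $*$ is horizontal convolution, and the two points on the right lie on the sides of the strip. Define
\begin{equation*}
  g_a=\pi_{|a-d|}*g_d+\pi_{|a-b|}*g_b \,, \qquad g_c=\pi_{|c-d|}*g_d+\pi_{|c-b|}*g_b \,.
\end{equation*}
These functions are subharmonic with at most logarithmic growth, since $\pi_p$ decays exponentially.
Apply~\eqref{eq:Poisson} to $\log|K_m|$ in the strip between $y'-\ii d/2$ and $y'-\ii b/2$. Together
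with~\eqref{eq:weight} for $g_d$ and $g_b$, this gives~\eqref{eq:weight} for $g_a$ and $g_c$.

Let $y_1$ and $y_2$ be the arguments of $g_a$ and $g_c$ in the statement. They lie on the sides of a strip of width
$h/2$. The distances from $y$ to them are $|a-d|/2$ and $|c-d|/2$. The distances from
$y_1+y_2-y=y+\ii(c-a)/2$ to them are $|a-b|/2$ and $|c-b|/2$. Adding~\eqref{eq:Poisson} for $g_d$ at $y$ and for $g_b$
at $y_1+y_2-y$ proves the claim.
\end{proof}

The weights were defined through $K$ alone. By the maximum principle, they also control $\Phi$:

\begin{Lem}\label{lem:maximum}
Let $g$ be a $c$-weight. For $m\geq\max(c,1)$ and $w\in\ell_{m+1}$, we have:
\begin{equation*}
  |\Phi^c_m(w)|\,e^{g(w+\ii c/2)}\lesssim Y\aw^{n+5} \,.
\end{equation*}
\end{Lem}

\begin{proof}
Let $m_0=\max(c,1)$ and $t_0=m_0/2+\eta$. For $m\geq m_0$, consider
\begin{equation*}
  S_m(t)=\sup_{\im w=-t}|\Phi^c_m(w)|\,e^{g(w+\ii c/2)}\,\aw^{-n-5}\,|\chi_\kappa(w)| \,, \qquad
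  \max\big(t_0,\tfrac m2-\eta\big)\leq t\leq\tfrac{m+1}{2}+\eta \,,
\end{equation*}
with the damping factor $\chi_\kappa$ used above. The function under the supremum is bounded and subharmonic
in a slightly larger strip. By the three lines theorem, $S_m$ is convex and continuous. Thanks to $\chi_\kappa$,
it tends to zero uniformly as $m\to\infty$.

Let $\dist(w,\ell_m)\leq\eta$. The ratio $\Lambda(w)/\Lambda(w+\ii m)$ is unimodular on $\ell_m$ and has no poles at
distance less than $\frac12$ from it. By Lemma~\ref{lem:rational}, its modulus is at most $3$. The last factor
in~\eqref{eq:jump} has modulus $|K_{m-c}(w^*)|$, where $w^*$ is the reflection of $w$ in $\ell_m$.
So~\eqref{eq:weight} yields $|\Phi^c_m-\Phi^c_{m-1}|\,e^{g(w+\ii c/2)}\leq3|u'_m(w)|$. For $m\geq2$, we have
$|u'_m(w)|\leq3Y$ by Lemma~\ref{lem:rational}. On $\ell'_1$, we have $|u_1'|\lesssim Y\aw^{n+5}$
by~(\ref{eq:u-identities},~\ref{eq:first-bounds}). Consequently,
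\begin{equation*}
  S_{m_0}(t_0)\lesssim Y \,, \qquad
  |S_m(t)-S_{m-1}(t)|\leq\vartheta_m:=CYm^{-3} \quad \mathrm{for} \quad m>m_0 \,,\ |t-\tfrac m2|\leq\eta \,.
\end{equation*}
Put $\tilde S_m(t)=S_m(t)+\eta^{-1}\sum_{l=m_0+1}^m\vartheta_l\,(t-l/2)$. Then $\tilde S_m\leq\tilde S_{m-1}$ at
$t=m/2-\eta$, and $\tilde S_m\geq\tilde S_{m-1}$ at $t=m/2+\eta$. Taking maxima on the overlaps, we glue the
$\tilde S_m$ into one convex function on $[t_0,\infty)$. Its slope at infinity is $\eta^{-1}\sum_l\vartheta_l$,
so it is at most $S_{m_0}(t_0)+t\,\eta^{-1}\sum_l\vartheta_l$. At $t=(m+1)/2$, this gives
\begin{equation*}
  S_m\big(\tfrac{m+1}{2}\big)\leq S_{m_0}(t_0)+\frac{1}{2\eta}\sum_{l>m_0}l\,\vartheta_l\lesssim Y \,.
\end{equation*}
The bound does not depend on $\kappa$, so we may let $\kappa\to0$.
\end{proof}

\subsection{The quadratic estimate}

\begin{Prop}\label{prop:bilinear}
Let $A$ be admissible with $\Vert AG\Vert_s<\infty$. For $1\leq d\leq n$, $m\geq2$ and $w\in\ell_m$:
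\begin{equation}\label{eq:bilinear}
  \big|A_d(w+\ii m)\,\psi_{m-d}(w)/\Lambda(w)\big|\lesssim\Vert AG\Vert_s\,Y\,\aw^C \,.
\end{equation}
\end{Prop}

\begin{proof}
We may assume that $m>d$ and $A_d\neq0$. By~\eqref{eq:Cauchy}, we have
$\psi_{m-d}=\Phi_{m-1}\cdot\bff(w_0+\ii(m-d))$. Insert the expansion~\eqref{eq:expansion}, and use~\eqref{eq:reality}
together with $|A_d(w+\ii m)|=|\bar A_d(w)|$. The left-hand side of~\eqref{eq:bilinear} is then at most the sum of
the terms
\begin{equation}\label{eq:term}
  \left|\frac{\bar A_d}{\Lambda}(w)\right|\cdot\left|\frac{\bar T_b}{\Lambda}(w+\ii j)\right|\cdot
  \big|K_{p}(w+\ii j)\big|\cdot\big|\Phi^c_{m-1}(w)\big| \,, \qquad b=c-j \,,\quad p=m-d-j \,.
\end{equation}
Set $a=d-j$. In both ranges of $(j,c)$, we have $b\neq d$, and $a,c$ lie between $b$ and $d$, with $a+c=b+d$.
Since $p>-n$, the term~\eqref{eq:term} vanishes unless $p\geq0$ and $m-1\geq c$, which we now assume.

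The denominators in~\eqref{eq:term} may be replaced by $\Lambda_d$ and $\Lambda_b$, at the cost of a bounded factor.
Indeed, $m\geq2$. Moreover, if $b=1$, then $j\geq0$ and $a\geq2$, so that $w+\ii j\in\ell_{p+a}$ has imaginary part
at most $-1$. Apply Lemma~\ref{lem:weights} to $A_d$ and to $T_b$, and then Lemma~\ref{lem:interpolation} with
$y=w+\ii d/2$. The product of the first two factors in~\eqref{eq:term} is then
\begin{equation*}
  \lesssim\Vert AG\Vert_s\,\aw^C\,e^{g_a(w+\ii j+\ii a/2)}\,e^{g_c(w+\ii c/2)} \,.
\end{equation*}
The two arguments lie on $\ell_p$ and $\ell_{m-c}$, hence in the closed lower half-plane. The first exponential times
$|K_p(w+\ii j)|$ is at most $1$, by~\eqref{eq:weight}. The second exponential times $|\Phi^c_{m-1}(w)|$ is bounded by
Lemma~\ref{lem:maximum}.
\end{proof}

\begin{Cor}\label{cor:quadratic}
If $X+\ve\leq1/\pp$ for a sufficiently large $\pp$, then $|u_m+u'_m|\lesssim(X+\ve)^2$ on $\ell_m$ for all $m\geq2$.
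\end{Cor}

\begin{proof}
Subtracting the two equalities~\eqref{eq:Dpsi}, we get:
\begin{equation*}
  -(r^+u_m+u'_m)=(\Delta\psi)_m/\Lambda+\big(r^-(w+\ii m)-1\big)\,T_0(w+\ii m)\,\psi_m/\Lambda \,.
\end{equation*}
The first term on the right is $\lesssim XY\aw^C$, by Proposition~\ref{prop:bilinear} for $A=\Delta$.
The same proposition for $A=\cD$, together with $(\cD\psi)_m=\Lambda u'_m$, gives
$|T_0(w+\ii m)\psi_m/\Lambda|\lesssim Y\aw^C$. Using $|r^+-1|\lesssim\ve\aw$ and~\eqref{eq:u-bounds}, we obtain
$|u_m+u'_m|\lesssim(X+\ve)Y\aw^C$. Lemma~\ref{lem:infinity}(a) removes the factor $\aw^C$. It follows that
$Y\lesssim(X+\ve)(1+Y)$. Since $Y$ is finite, the smallness of $X+\ve$ implies $Y\lesssim X+\ve$.
\end{proof}


\section{Quantitative transversality}\label{sec:transversality}

In this section, we invert the Wronski map on a ball of inverse polynomial radius around $W$.

\subsection{The a priori estimate}

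\begin{Prop}\label{prop:apriori}
There is $\pp_0\geq1$ of the form~\eqref{eq:p} such that $X+\ve\leq1/\pp_0$ implies $X\leq\pp_0\,\ve$.
\end{Prop}

\begin{proof}
Write $U=X+\ve$. In this proof, the constants implied by $\lesssim$ do not depend on the parameter $M$
of~\eqref{eq:sigma}. In the lower half-plane, we have
\begin{equation}\label{eq:sigma-bounds}
  \aw^{-2n-10}\leq|\sigma|\leq\aw^{-1/2}\min\big(1,M/\aw\big)^{n+9} \,.
\end{equation}
Moreover, $|\arg\sigma|\leq\frac\pi4+\frac15$ for $|w|\leq M_1:=M/(5n+45)$, and so $\re\sigma\geq|\sigma|/2$ there.

Set $\tilde u_1=v_1$ and $\tilde u_m=u_m$ for $m\geq2$, and let
$J=\sum_{m\geq1}\int_{\ell_m}|\tilde u_m|^2\sigma\,dw$. As $u_1'=-u_1$, Proposition~\ref{prop:orthogonality} reads:
\begin{equation*}
  \int_{\ell'_1}u_1(w)\,\bar u_1(w+\ii)\,\sigma\,dw+\sum_{m\geq2}\int_{\ell_m}|u_m|^2\sigma\,dw
  =\sum_{m\geq2}\int_{\ell_m}(u_m+u'_m)\,\overline{u_m}\,\sigma\,dw \,.
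\end{equation*}
By~\eqref{eq:first-bounds}, replacing $u_1$ with $v_1$ changes the first integral by $\lesssim M^{n+9}\ve U$.
After this replacement, its contour can be moved to $\ell_1$. Estimating the right-hand side
by~\eqref{eq:u-bounds} and Corollary~\ref{cor:quadratic}, we find:
\begin{equation}\label{eq:J-upper}
  |J|\lesssim M^{n+9}\big(\ve U+U^3\big) \,.
\end{equation}

Let $I=\sum_{m\geq1}\int_{\ell_m}|\tilde u_m|^2|\sigma|\,dw$, and let $I_\infty$ be the part of $I$ coming from
$|w|\geq M_1$. Then $I\leq2|J|+3I_\infty$. If $M\geq\pp$, then~(\ref{eq:first-bounds},~\ref{eq:u-bounds}) give
$|\tilde u_m|\lesssim\ve\aw^3+U/\aw$ for $|w|\geq M_1$. Hence
\begin{equation}\label{eq:tail}
  I_\infty\lesssim M^{n+9}\ve^2+M^{-1/2}U^2 \,.
\end{equation}
On the other hand, $|v_m-\tilde u_m|\lesssim\ve\aw^{n+3}$ on $\ell_m$, and $(\Delta G)_0=0$. So the lower bound
in~\eqref{eq:sigma-bounds} implies $X^2\lesssim I+\ve^2$. Combining this with~(\ref{eq:J-upper},~\ref{eq:tail}),
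we arrive at
\begin{equation*}
  U^2\leq\pp\,M^{n+9}\big(\ve U+U^3\big)+\pp\,M^{-1/2}U^2 \,.
\end{equation*}
Choose $M=4\pp^2$ to absorb the last term. Then $U\lesssim\ve+U^2$, and hence $U\lesssim\ve$ once $U$ is
smaller than a suitable $1/\pp_0$.
\end{proof}

\subsection{The local inverse of the Wronski map}\label{ssec:inverse}
$\ $

Let $\cC_\lambda$ be the set of all $f_1\wedge\cdots\wedge f_n$ with $\deg(e^{-\varphi_jx}f_j)\leq\hat\lambda_j$.
It is the affine cone over a Schubert variety in the periodic case, and over a product of projective spaces in the
twisted case. It is irreducible of dimension $|\lambda|+1$. Its Pl\"ucker coordinates $\omega_\mu$ are indexed by the
weights $\mu\subseteq\lambda$, so there are at most $(|\lambda|+1)^n$ of them. The linear map
\begin{equation*}
  \Wr\colon\cC_\lambda\to\BC[x]_{\leq|\lambda|}
\end{equation*}
vanishes only at the origin, by~\eqref{eq:leading}. Hence it is proper, with finite fibres.

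Suppose that $\lambda=\mu$, or that $\lambda$ is obtained from $\mu$ by increasing one entry by $1$.
Then the subset $\omega_\mu\neq0$ of $\cC_\lambda$ is isomorphic to $\BC^\times\times\BC^{|\lambda|}$.
Indeed, its points are uniquely written as $\omega_\mu\,f_1\wedge\cdots\wedge f_n$, where $e^{-\varphi_jx}f_j$ has
degree at most $\hat\lambda_j$ and coefficient $1$ at $x^{\hat\mu_j}$. In the periodic case, we also require
coefficient $0$ at $x^{\hat\mu_k}$ for $k\neq j$. The remaining coefficients are, up to signs, Pl\"ucker coordinates
divided by $\omega_\mu$. We call this the \emph{$\mu$-chart}. In it, $\Wr$ is a polynomial map of degree at most
$n+1$, with coefficients bounded by $2^\pp$.

\begin{Thm}\label{thm:KEY}
Let $\omega$ be real of type $\mu$, and let $W=\Wr(\omega)$ be monic of degree $N$ with all zeros in
$[-\Theta,\Theta]$. Let $\lambda$ be as above. For $\delta=1/\pp$ with $\pp$ large enough, the ball
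\begin{equation*}
  \cB=\big\{W'\in\BC[x]_{\leq|\lambda|}\ \big|\ \Vert W'-W\Vert_W<\delta\big\}
\end{equation*}
admits a holomorphic map $\Omega\colon\cB\to\cC_\lambda$ with $\Wr\circ\,\Omega=\mathrm{id}$ and $\Omega(W)=\omega$.
Its image is a connected component of $\Wr^{-1}(\cB)$. It takes real values on real polynomials, and all
its Pl\"ucker coordinates are bounded by $2^\pp$.
\end{Thm}

\begin{proof}
Let $\delta=1/(4\pp_0^2)$. By Proposition~\ref{prop:apriori}, the continuous function $X$ on $\Wr^{-1}(\cB)$ takes
no values in the interval $(\frac{1}{4\pp_0},\frac{1}{2\pp_0}]$. So $\cU=\{X\leq\frac{1}{4\pp_0}\}$ is open and closed
in $\Wr^{-1}(\cB)$, and the map $\cU\to\cB$ is proper and finite. As $\cU$ has pure dimension $\dim\cB$, this map is
a branched covering, see~\cite{ch}.

We claim that it has one sheet. At a point of $\cU$ over $W$, we have $X=0$, that is $\cD'=\cD$. By~\eqref{eq:indicial},
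this point is $\omega$. Next, take a smooth path $\omega_t$ through $\omega$ in the $\mu$-chart, such that
$\Wr(\dot\omega)=0$ at $t=0$. Along it $\ve=O(t^2)$, so $X=O(t^2)$ by Proposition~\ref{prop:apriori}, and
$\dot\cD=0$. Differentiating $\cD f_j=0$ gives $\cD\dot f_j=0$. Hence $\dot\omega$ is proportional to $\omega$,
and therefore vanishes. Thus $\Wr$ is biholomorphic near $\omega$. By properness, every point near $W$ has exactly
one preimage in $\cU$, as claimed.

A one-sheeted branched covering of a ball is biholomorphic, and we let $\Omega$ be its inverse. The map
$W'\mapsto\overline{\Omega(\bar W')}$ is another continuous section through $\omega$, so it coincides with $\Omega$.

It remains to prove the bound. Take $m=a$ in Corollary~\ref{cor:termwise}, for $A=\cD$ and for $A=\Delta$.
On $\cU$, this bounds each $T'_a$ by $2^\pp$ on a unit interval near the origin, and hence bounds its coefficients
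by $2^\pp$. Suppose that the coefficient of $x^{|\lambda|}$ in $W'$ has modulus at least $\delta/8$. Then $\Omega(W')$
has type $\lambda$. By~\eqref{eq:indicial}, the equations $\cD'f'_j=0$ determine its normalized basis through
a triangular recursion of length at most $N+n$, whose pivots have modulus at least $\gamma^n\delta/8$.
This gives the bound $2^\pp$ for such $W'$.

For any $W'$ with $\Vert W'-W\Vert_W<\delta/2$, consider the polynomials $W'+t\,x^{|\lambda|-N}W$. They lie in $\cB$
for $|t|\leq3\delta/8$. The previous bound applies on one of the circles $|t|=\delta/8$ and $|t|=3\delta/8$, and so
at $t=0$ by the maximum principle. Halving $\delta$ completes the proof.
\end{proof}

\begin{Rem}\label{rem:Jacobian}
The norm~\eqref{eq:W-norm} is at most $2^\pp$ times the largest coefficient of $q$, since
$(1+|x|)/|x-\theta|\leq1+(1+\Theta)/\eta$ there for every $\theta\in[-\Theta,\Theta]$. By Cauchy's estimate, the
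derivatives of $\Omega$ with respect to the coefficients of $W'$ are thus bounded by $2^\pp$ on the half-size ball.
\end{Rem}

\subsection{Labelling of the solutions}\label{ssec:labels}
$\ $

Let the $\theta_k$ be real, and set $W_k(x)=\prod_{l\leq k}(x-\theta_l)$. Given a label $\bj$, let $\lambda^k$ be the
content of $(j_1,\ldots,j_k)$. We construct real vectors $\omega^k$ of type $\lambda^k$ with $\Wr(\omega^k)=W_k$.
The vector $\omega^0$ is unique, as $\cC_0$ is a line. Starting from $\omega^{k-1}\in\cC_{\lambda^k}$, we lift the path
\begin{equation}\label{eq:path}
  W_{k-1}(x)\,\big(1-t-t(x-\theta_k)\big) \,, \qquad 0\leq t\leq1 \,,
\end{equation}
along which the new zero moves from $+\infty$ to $\theta_k$. We let $\omega^k$ be minus the endpoint of the lift.

\begin{Prop}\label{prop:labels}
These lifts exist, are unique and are real. The assignment $\bj\mapsto\omega^N$ is a bijection between the labels
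of content $\lambda$ and the solutions of~\eqref{eq:WBE}.
\end{Prop}

\begin{proof}
After rescaling, Theorem~\ref{thm:KEY} applies at every real point lying over~\eqref{eq:path}. So a real lift on
$[0,t]$ extends uniquely to a larger interval and stays real. A real lift on $[0,t)$ has a real limit point, by
properness. Theorem~\ref{thm:KEY} at this point extends the lift to $t$. This proves the first claim.

Uniqueness also holds in the backward direction. Hence $\omega^k$ determines $\omega^{k-1}$, and with it
$\lambda^{k-1}$. Different labels thus give different solutions. There are $\dim\cH_\lambda$ labels, and at most
$\dim\cH_\lambda$ solutions by Theorem~\ref{thm:MTV}.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mthm 2}]
For $\theta\in\cT$, let $W$ and $W'$ be the monic polynomials with zeros $\re\theta_k$ and $\theta_k$, respectively.
Then
\begin{equation*}
  \Vert W'-W\Vert_W\leq\big(1+\eta^{-1}\max_k|\im\theta_k|\big)^N-1<\delta/2 \,,
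\end{equation*}
provided that $\pp$ in~\eqref{eq:tube} is large enough. Apply Theorem~\ref{thm:KEY} with $\mu=\lambda$ to each of
the $\dim\cH_\lambda$ real solutions over $W$. The images of the resulting sections are distinct connected components,
so their values at $W'$ are distinct. By Theorem~\ref{thm:MTV}, these are all the solutions, and the joint spectrum
is simple. The local branches glue together because $\cT$ is convex.
\end{proof}


\section{The algorithm and the eigenvectors}\label{sec:algorithm}

In this section, we derive the two remaining Main Theorems from Theorem~\ref{thm:KEY}.

\subsection{The algorithm}
$\ $

Here, ``polynomial'' refers to all the parameters listed in Main Theorem~\ref{mthm 1}. We use the following standard
consequence of the Newton--Kantorovich theorem, cf.~\cite[Ch.~8]{bcss}. Let $F\colon\BC^k\to\BC^k$, $k\leq N+2$, be
a polynomial map of bounded degree, whose coefficients are computable to any precision in polynomial time.
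Suppose that $F(\xi)=0$, and that $\xi$, $dF(\xi)^{-1}$ and the coefficients of $F$ are bounded by $2^\pp$.
Then there is $\pp_1$ such that Newton's method with rounding, started within $2^{-\pp_1}$ of $\xi$, computes $\xi$
to any number of digits in time polynomial in that number and in the parameters.

We say that a real solution is \emph{known} if we have such a starting point for it, in the chart of its type.
Newton's method alone would permit only exponentially short steps. The next lemma makes long steps by extrapolation.

\begin{Lem}\label{lem:step}
In the setting of Theorem~\ref{thm:KEY}, suppose that $\omega$ is known, that $W$ and $W''\in\cB$ have rational
coefficients bounded by $2^\pp$, and that $\Vert W''-W\Vert_W\leq\delta/8$. Then $\Omega(W'')$ can be computed to within
$2^{-\beta}$ in time polynomial in $\beta$, the parameters, and the bit sizes of $W$ and $W''$.
\end{Lem}

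\begin{proof}
The function $g(t)=\Omega(W+t(W''-W))$ is holomorphic and bounded by $2^\pp$ for $|t|\leq7$. By~\eqref{eq:leading},
we have $|\omega_\mu|\geq1/\pp$. By Remark~\ref{rem:Jacobian}, there is $h=2^{-\pp}$ such that, for $|t|\leq h$, the
point $g(t)$ lies in the $\mu$-chart, and its coordinates and the inverse Jacobian of $\Wr$ at it are bounded by
$2^\pp$. Decreasing $h$, we also make $\omega$ a valid Newton starting point for $g(t)$. We can therefore evaluate $g$
at rational points of $[0,h]$ to any precision.

Let $g_q$ be the polynomial interpolating $g$ at the $q$ points $lh/q$, $0\leq l<q$. Hermite's remainder formula on
the circle $|t|=7$ gives $|g(1)-g_q(1)|\leq2^{\pp-q}$, so it suffices to take $q=\lceil\pp\rceil+\beta+1$.
The Lagrange weights at $t=1$ have modulus at most $(q/h)^q$. Hence polynomially many digits of the values $g(lh/q)$
determine $g_q(1)$ to within $2^{-\beta-1}$.
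\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mthm 1}]
The coefficients of the map $\Wr$ are explicit polynomials in $e^{\pm\ii\varphi_j/2}$, and so are computable to any
precision. The vector $\omega^0$ is explicit. Suppose that $\omega^{k-1}$ is known. Let $\delta$ be a radius valid in
Theorem~\ref{thm:KEY} for all lengths up to $N$, and set $R=\lceil\Theta+8/\delta\rceil$. We follow the
path~\eqref{eq:path}, up to scalar factors, in two stages.

First, apply Lemma~\ref{lem:step} with $\mu=\lambda^{k-1}$, $\lambda=\lambda^k$ and $W''=W_{k-1}(x)(1-x/R)$.
Here, $\Vert W''-W_{k-1}\Vert_{W_{k-1}}\leq1/R$. Multiplying the result by $-R$, we obtain the point of the lift over
$W_{k-1}(x)(x-R)$.

Second, let $\delta'=1/\pp$ be the radius obtained with $R$ in place of $\Theta$. Move the new zero from $R$ to
$\theta_k$ in equal rational steps of length at most $\eta\delta'/8$. Each step changes the Wronskian by at most
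$\delta'/8$ in the norm~\eqref{eq:W-norm}. So Lemma~\ref{lem:step} applies with $\mu=\lambda=\lambda^k$, and
$O(R/(\eta\delta'))$ steps suffice.

At every step, we compute enough digits for the new point to be known. The same polynomial number of digits suffices
each time, so the errors do not accumulate. The uniqueness in Proposition~\ref{prop:labels} ensures that we reach
$\omega^k$. Finally, we refine $\omega^N$ by Newton's method. The coefficients of the $Q_j$ are its chart coordinates,
and the $T_a$ are given by~\eqref{eq:WTK}, up to the phases removed at the beginning of Section~\ref{sec:Green}.
\end{proof}

\subsection{The spectral projections}

\begin{proof}[Proof of Main Theorem~\ref{mthm 3}]
We first show that $\Vert\Pi_\bj\Vert\leq2^\pp$ on the region of Main Theorem~\ref{mthm 2}, taken with $\Theta+2$
in place of $\Theta$. Let $\xi\in\BC^N$ be the free coefficients of a normalized basis of type $\lambda$, and let
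$F(\xi)\in\BC^N$ be the coefficients of its monic Wronskian. Write
\begin{equation*}
  F(\xi)-F(\xi')=B(\xi,\xi')\,(\xi-\xi') \,, \qquad B(\xi,\xi')=\int_0^1dF\big(\xi'+t(\xi-\xi')\big)\,dt \,.
\end{equation*}
Then $\det B$ vanishes on every pair of distinct solutions. Let $\hat\xi$ be the tuple of commuting operators
corresponding to $\xi$ under Theorem~\ref{thm:MTV}. Its joint eigenvalues are the solutions $\xi_\bj$, and therefore
\begin{equation*}
  \Pi_\bj=\det B(\hat\xi,\xi_\bj)\big/\det dF(\xi_\bj) \,.
\end{equation*}
The recursion in the proof of Theorem~\ref{thm:KEY} expresses $\hat\xi$ through the coefficients of the $\sT_a$, by
polynomials of degree at most $N+n$ whose coefficients have total modulus at most $2^\pp$. Hence
$\Vert\hat\xi\Vert\leq2^\pp$. By Remark~\ref{rem:Jacobian}, we also have $|\det dF(\xi_\bj)|^{-1}\leq2^\pp$.
This proves the preliminary bound.

Let $|c_\bj|\leq1$ and $V(\theta)=\sum_\bj c_\bj\Pi_\bj(\theta)$. This function is holomorphic, and bounded by $2^\pp$
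because it has at most $n^N$ terms. For real $\theta$, the isomorphism
$\wedge^{n-a}\BC^n\simeq(\wedge^a\BC^n)^*\otimes\det$ applied to~\eqref{eq:transfer} gives
$\sT_a(x)^\dagger=(\det Z)^{-1}\sT_{n-a}(\bar x)$. So the transfer matrices are normal, the $\Pi_\bj$ are mutually
orthogonal projections, and $\Vert V\Vert\leq1$.

Apply the two-constants theorem to the subharmonic function $\zeta\mapsto\log\Vert V(\re\theta+\zeta\im\theta)\Vert$
on a half-disc with real diameter. It gives $\log\Vert V(\theta)\Vert\leq\pp\max_k|\im\theta_k|$ for
$|\re\theta_k|\leq\Theta+1$ and $|\im\theta_k|\leq1/\pp$. This proves~\eqref{eq:unconditional} on a narrower region of
the same form. By Cauchy's estimate, $\Vert\partial_{\theta_k}V\Vert\leq\pp$ at the real points of $\cT$.
Finally, $\mathcal{A}_k$ is the average of $(\partial_{\theta_k}V)V$ over all choices of signs $c_\bj=\pm1$.
Hence $\Vert\mathcal{A}_k\Vert\leq\pp$.
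\end{proof}


\section{Further generalizations}\label{sec:further}

We close with three questions which our argument does not settle.

\medskip
\noindent
\underline{\emph{Dependence on the rank}}

\noindent
The exponent in~\eqref{eq:p} grows with $n$, already in Proposition~\ref{prop:termwise}, and we have not optimized it.
A bound polynomial in both $n$ and $N$ would compute the spectrum of~\eqref{eq:H} in every irreducible representation
of the symmetric group. It would then also cover the periodic $\gl_{m|n}$ chains of~\cite{clv}.

\medskip
\noindent
\underline{\emph{Other classical types}}

\noindent
The formulas of~\cite{fkt} provide analogues of $K_m$ in types $B$, $C$ and $D$. Our proof relies on a scalar Baxter
operator of finite order and on the positivity of the pairing in Proposition~\ref{prop:orthogonality}.
We have not established such positivity in these types.

\medskip
\noindent
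\underline{\emph{Trigonometric version}}

\noindent
For the XXZ chain and its higher rank analogues, the anisotropy is a further integrable deformation.
An analogue of Theorem~\ref{thm:KEY} in this direction would extend Main Theorem~\ref{mthm 3} to it.


\end{document}
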